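\documentclass[prd,10pt,aps]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\allowdisplaybreaks
\newcommand{\ab}{\bar\alpha}
\newcommand{\Li}{\mathrm{Li}_2}

\begin{document}

\title{Total gravitational form factors of the nucleon at next-to-next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the $\mathcal O(\alpha_s^2)$ perturbative part of the three-point QCD sum rules for the total gravitational form factors $A$, $J$ and $D$ of the nucleon, for the interpolating current with $\beta=1$. This part was previously known at $\mathcal O(\alpha_s)$, by numerical integration. Our result is analytic and holds for all $Q^2$, Borel masses and continuum thresholds. It consists of a linear functional of the two-point function and a term proportional to $\beta_0$. We obtain the latter from the anomalous conformal Ward identity and the leading-order gluon-condensate coefficient. At this order the trace anomaly first enters $D$, and the perturbative part of $B=2J-A$ first differs from zero. At $Q^2=1$ and $2$~GeV$^2$, the new terms raise the ratio of the perturbative three- and two-point functions by $11\%$ and $20\%$ for $A$, and by $16\%$ and $26\%$ for $J$, which is more than the $\mathcal O(\alpha_s)$ terms do. One $\mathcal O(\alpha_s^2)$ constant, which normalizes the current and cancels in this ratio, is not computed.
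\end{abstract}

\maketitle

\section{Introduction}

The gravitational form factors (GFFs) parametrize the nucleon matrix element of the energy-momentum tensor (EMT)~\cite{GFF}. They describe how momentum, spin and stress are distributed in the nucleon~\cite{reviews}. They are studied in exclusive reactions~\cite{exp} and in lattice QCD~\cite{lattice}.

In QCD sum rules, the GFFs were first treated without radiative corrections~\cite{LO}. \"Ozdem~\cite{Ozdem} then computed the $\mathcal O(\alpha_s)$ correction to the three-point sum rules~\cite{threept}, by Monte Carlo integration at seven kinematic points. It is about as large as the leading-order (LO) perturbative term, so that the next order is needed. To our knowledge, it has not been calculated.

Here we obtain the next-to-next-to-leading order (NNLO) for the total EMT. The calculation has three steps. First, the conformal Ward identity reduces the correlator to one integral over the LO gluon-condensate coefficient, up to a few logarithmic terms. Second, we Borel transform this integral in Mellin space. Third, the Poincar\'e Ward identities fix the logarithmic terms. The result is Eq.~\eqref{eq:main}, and it is tested in Sec.~\ref{sec:tests}.

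Several ingredients are known. In a conformal theory, the correlator of the EMT with two spin-$1/2$ operators has two structures, both fixed by Ward identities~\cite{CFT}. Splitting QCD corrections into a conformal part and a part proportional to the beta function is an established method~\cite{conformal}. The closest example known to us is the three-loop vector--vector--axial correlator, whose beta-function term was computed by asymptotic expansions~\cite{VVA}. Conformal methods have also been applied to the partonic correlators that enter GFFs~\cite{Coriano}. We further use position-dependent couplings~\cite{localRG}, Lagrangian insertions~\cite{insertion} and integrals of the EMT along null lines~\cite{HM}. What is new is the explicit beta-function term of the nucleon correlator and the NNLO sum rules that follow.

\section{Formalism}

\subsection{Energy-momentum tensor and form factors}

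With $P=(p+p')/2$, $q=p'-p$ and $Q^2=-q^2$, the total EMT has the matrix element
\begin{equation}
\langle p'|T_{\mu\nu}|p\rangle=\bar u(p')\Big[A\,\gamma_{(\mu}P_{\nu)}+B\,\frac{P_{(\mu}i\sigma_{\nu)\alpha}q^\alpha}{2m}+D\,\frac{q_\mu q_\nu-g_{\mu\nu}q^2}{4m}\Big]u(p),
\end{equation}
and $2J=A+B$. We write its trace as $\bar u(p')u(p)\,\Theta/m$. The Gordon identity then gives
\begin{equation}
D=\frac{4}{3Q^2}\big(\Theta-m^2A\big)+\frac B3 .
\label{eq:D}
\end{equation}
It is therefore enough to find sum rules for $A$, $2J$ and $\Theta$. The quarks are massless, $\ab=\alpha_s(\mu)/\pi$ and $\beta_0=11-\frac23n_f$.

\subsection{Correlation function}

We use the correlator $\Pi_{\mu\nu}(p,p')$ of Ref.~\cite{Ozdem}, with the current
\begin{equation}
\eta=2\epsilon^{abc}\big[(u^{aT}Cd^b)\gamma_5u^c+\beta\,(u^{aT}C\gamma_5d^b)u^c\big]
\end{equation}
at $\beta=1$, the working point found there. In each chiral component of $\eta$ the three quarks then have the same chirality. The Borel parameters conjugate to $p^2$ and $p'^2$ are $\tau_1$ and $\tau_2$, and $T=\tau_1+\tau_2$.

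The $\slashed p$ structure of the two-point function has the Borel transform $\Pi_2(T)=\int ds\,\rho_2(s)e^{-sT}$. The current has the anomalous dimension $-\ab+\gamma_2\ab^2$. With $L=\ln(s/\mu^2)$, the renormalization group gives
\begin{equation}
\rho_2=\rho_0s^2\Big\{1+\ab(c_1-L)+\ab^2\Big[c_2+(\kappa-c_1)L+\Big(\frac12+\frac{\beta_0}{8}\Big)L^2\Big]\Big\},
\label{eq:rho2}
\end{equation}
where $\rho_0=3/(128\pi^4)$ and $\kappa=\gamma_2-c_1\beta_0/4$. The LO term is $\Pi_2^{(0)}=2\rho_0/T^3$. The published values $c_1=71/12$~\cite{twopt} and $\gamma_2=-\frac7{24}-\frac{n_f}{36}$~\cite{gamma2} give
\begin{equation}
\kappa=-\frac34-\frac{23}{16}\beta_0 .
\label{eq:kappa}
\end{equation}
A finite renormalization of the current changes $c_1$ and $c_2$ but leaves $\kappa$ unchanged.

\subsection{Ward-protected combinations}

Let $n$ be a null vector with $n\cdot q=0$. We define
\begin{equation}
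\Pi_A=\frac{\mathrm{tr}[\slashed n\,n^\mu n^\nu\Pi_{\mu\nu}]}{8(n\cdot P)^3},
\end{equation}
and $\Pi_{2J}$ as the coefficient of the antisymmetrized product of $\slashed p$, $\slashed p'$ and $\slashed n$ in $n^\mu n^\nu\Pi_{\mu\nu}$. After the double Borel transformation, both are normalized so that the nucleon pole contributes $\lambda^2e^{-m^2T}F$ to $\Pi_F$, where $F=A,2J$. At $\tau_1=\tau_2$ these are the combinations used in Ref.~\cite{Ozdem}. We write
\begin{equation}
\Pi_F=\int_0^1dw\,K_F(w)\,e^{-\chi\varrho},\qquad \bar w=1-w,\quad \varrho=\frac{\bar w}{w},\quad \chi=\frac{Q^2\tau_1\tau_2}{T}.
\label{eq:kernel}
\end{equation}

For $n\cdot q=0$, the operator $T_{nn}=n^\mu n^\nu T_{\mu\nu}$ is integrated over a null plane. Its zeroth and first transverse moments generate a translation and the transverse light-front boosts. Hence, for all $\tau_1$ and $\tau_2$,
\begin{equation}
\int_0^1dw\,K_A=\int_0^1dw\,K_{2J}=\Pi_2(T).
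\label{eq:WI}
\end{equation}

\section{Operator product expansion}

\subsection{Leading order and gluon condensate}

We work in Euclidean coordinate space with one chirality. Vectors are quaternions, $x=x_\mu\sigma_\mu$, with conjugate $\bar x$ and scalar product $x\cdot z=\mathrm{Re}\,x\bar z$. We use
\begin{equation}
\begin{gathered}
r=x-z,\quad X=x^2,\quad Z=z^2,\quad R=r^2,\quad x_n=n\cdot x,\quad z_n=n\cdot z,\\
\Omega=x_nZ-z_nX,\qquad N=x\bar nz .
\end{gathered}
\end{equation}
The \emph{mirror image} of an expression is obtained by $x\leftrightarrow-z$ and $n\to-n$, with $N\to-N$. Let $\mathcal G=4\pi^2\langle\eta(x)T_{nn}(0)\bar\eta(z)\rangle$, with the LO two-point function normalized to $r/R^5$. At LO,
\begin{equation}
\mathcal G_0=\frac{4\Omega}{X^3Z^3R^3}\Big(N-\frac{2\Omega}{R}\,r\Big).
\label{eq:G0}
\end{equation}

We also need the response $I(y)=\delta\mathcal G/\delta\ln\alpha_s(y)$ to a local change of the coupling, which is an insertion of $\frac14G^a_{\mu\nu}G^a_{\mu\nu}(y)$. It starts at $\mathcal O(\alpha_s)$. At that order it is conformally covariant, so it is determined by its limit $y\to\infty$. In this limit the insertion acts as a constant background field, and
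\begin{equation}
I(y)\to-\frac{2\ab}{3\pi^2y^8}\,C,
\label{eq:IC}
\end{equation}
where $C$ is the gluon-condensate coefficient in a convenient normalization. Appendix~\ref{app:C} gives
\begin{align}
R^3X^2Z^2\,C={}&x_n\Big[\frac{3R}2+\frac{3RZ}{X}-\frac{6R^2}{X}\Big]N
+x_n\Big[3RZ-\frac{Z^2}2-\frac{3XZ}2\Big]n
+x_n\Big[3z_nX+3x_nZ-\frac{2x_nZ^2}{X}\Big]z\nonumber\\
&+\Big[\frac{R\,\Omega^2}{XZ}+\frac{2x_nZ^2}{R}\Big(\frac{x_nZ}{X}+2z_n-3x_n\Big)\Big]r+\text{mirror}.
\label{eq:C}
\end{align}

\subsection{$\mathcal O(\alpha_s^2)$ corrections}

Consider the inversion about the EMT vertex,
\begin{equation}
\hat x=x^{-1},\qquad \hat z=z^{-1},\qquad \hat n=\bar n,\qquad \hat{\mathcal G}=X^5Z^5\,\hat x\,\mathcal G\,\hat z .
\end{equation}
It maps the structures $N,x,z,n$ to $\hat n,\hat z,\hat x,\hat N$, and special conformal transformations to translations. We put $\hat V=\hat x_n-\hat z_n$, so that $\hat R^3\hat{\mathcal G}_0=4\hat V(\hat n+2\hat V\hat r/\hat R)$.

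A translation-invariant function that is quadratic in $\hat n$ and has this dimension can contain only the structures $\hat V\hat n$ and $\hat V^2\hat r/\hat R$. We call a term \emph{elementary} if it is $\hat R^{-3}$ times one of these structures times a polynomial in $\ln\hat X$, $\ln\hat Z$ and $\ln\hat R$.

In massless QCD, a Weyl rescaling $e^{2\omega(y)}$ of the metric is equivalent to a local rescaling of the operators together with the change $\delta\ln\alpha_s(y)=\frac12\beta_0\ab\,\omega(y)$~\cite{localRG,conformal}. In the inverted coordinates the physical metric has $\omega=-\ln y^2$. The special conformal Ward identity thus states that
\begin{equation}
\hat{\mathcal G}(\hat x,\hat z)+\frac{\beta_0\ab}{2}\int d^4y\,\ln y^2\;\hat I(\hat x-y,\hat z-y)
\end{equation}
is translation invariant through $\mathcal O(\alpha_s^2)$, apart from the logarithms produced by the anomalous dimension of the currents.

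No other terms occur in this identity. Derivatives of $\omega$ would have to multiply gauge-invariant operators of lower dimension. There are none for $\eta$, and for $T_{nn}$ the vector and axial currents are excluded by $C$ and $P$. The contact terms of $\hat I$ at the currents give logarithms times elementary terms. Using Eq.~\eqref{eq:IC}, we conclude that through $\mathcal O(\alpha_s^2)$
\begin{equation}
\hat{\mathcal G}=-\frac{\beta_0\ab^2}{3}\,W+\text{elementary terms},\qquad
W=-\frac1{\pi^2}\int d^4y\,\ln y^2\;\hat C(\hat x-y,\hat z-y).
\label{eq:W}
\end{equation}

The Borel transform of $W$ is computed in Appendix~\ref{app:mellin}. To state it, let $a=\varrho\tau_1/T$, $b=\varrho\tau_2/T$ and $\Sigma=u+v$, and define
\begin{equation}
\mathcal M[\mathcal R]=\sum_{i,j\ge0}\ \operatorname*{Res}_{u=-i}\ \operatorname*{Res}_{v=-j}\ \Gamma(u)\Gamma(v)\Gamma(-\Sigma)\,\mathcal R(u,v)\,a^{-u}b^{-v}.
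\label{eq:M}
\end{equation}
We call $i+j$ the order of a term. The series converges for $\varrho<1$ and is continued analytically to all $\varrho>0$. With $k_{2J}=1$, $k_A=2$ and the Pochhammer symbol $(x)_k$, the contribution of $W$ to the kernels is
\begin{equation}
-\frac{2\beta_0\ab^2}{k_F}\,\Pi_2^{(0)}\,w^{k_F}\bar w^2\,\mathcal M\Big[\frac{\mathcal T_F}{(-\Sigma)_3}\Big],
\label{eq:KW}
\end{equation}
where
\begin{align}
\mathcal T_{2J}&=-3\,\frac{2\Sigma\,[u(u+2)+v(v+2)]+uv(u-v)^2}{(u)_3(v)_3},\label{eq:TJ}\\
\mathcal T_A&=-\frac{12}{(\Sigma+1)^2}\Big[\frac{6(\Sigma+1)^2-(4u+6)(\Sigma+1)+3(u+1)}{(u+1)_3}+(u\leftrightarrow v)\Big].\label{eq:TA}
\end{align}
Equation~\eqref{eq:KW} gives all terms of order $\ge1$ in $K_{2J}$ and of order $\ge2$ in $K_A$. The remaining terms, which include the elementary ones, have the form
\begin{equation}
K_{2J}:\ \ T^{-3}w\bar w^2\,p_0,\qquad\qquad K_A:\ \ T^{-3}w^2\bar w^2\,(p_0+a\,p_1+b\,p_2).
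\label{eq:low}
\end{equation}
Here the $p_i$ are polynomials in $\ln a$, $\ln b$ and $\ln(T/\bar w)$, and $p_0$ is the same in both kernels.

\subsection{Determination of the remaining terms}

The Ward identities~\eqref{eq:WI} admit at most one choice of the $p_i$. Indeed, the difference of two solutions has the form~\eqref{eq:low} and integrates to zero. The integration over $w$ turns each $p_i$ into a polynomial in $\ln\tau_1$, $\ln\tau_2$ and $\ln T$, and it preserves the part of highest degree up to a positive factor. These three logarithms are algebraically independent over the rational functions of $\tau_1,\tau_2$. The identity for $J$ therefore gives $p_0=0$, and that for $A$ then gives $p_1=p_2=0$. It remains to exhibit one solution.

Let $\phi_u=1/[(u+1)(u+2)]$ and
\begin{equation}
\mathcal V_{2J}=\frac1{uv}-\frac{2}{(u)_2(v)_2},\qquad
\mathcal V_A=\Big[\phi_u\Big(3u+2v-\frac uv\Big)+(u\leftrightarrow v)\Big]-\frac{2}{(u+1)(v+1)} .
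\end{equation}
For $\mathcal U_{2J}=-3\Sigma^2\mathcal V_{2J}$ and $\mathcal U_A=-6\mathcal V_A$, substitution verifies the rational identities
\begin{equation}
\mathcal T_F=\frac{\Sigma+k_F+1}{(\Sigma+1)^2}\big[u\,\mathcal U_F(u+1,v)+v\,\mathcal U_F(u,v+1)\big]-\mathcal U_F(u,v).
\label{eq:telescope}
\end{equation}
The shifts of $u$ and $v$ correspond to multiplication by $a$ and $b$, and $a+b=\varrho$. Equation~\eqref{eq:telescope} therefore says that, term by term,
\begin{equation}
w^{k_F}\bar w^2\,\mathcal M\Big[\frac{\mathcal T_F}{(-\Sigma)_3}\Big]=\frac{d}{dw}\Big\{w^{k_F}\bar w^3\,\mathcal M\Big[\frac{\mathcal U_F}{(-\Sigma)_4}\Big]\Big\}.
\label{eq:total}
\end{equation}

Now define $g_{2J}=\mathcal M[-\Sigma\,\mathcal V_{2J}]$. Its summand has no pole at $\Sigma=0$, so its term of order zero is unambiguous. Define $g_A$ as the sum of the terms of order $\ge1$ in $\mathcal M[-\mathcal V_A/\Sigma]$, plus the order-zero term of $g_{2J}$. The remaining factor $1/(1-\Sigma)_3$ in Eq.~\eqref{eq:total} acts as $g(\varrho)\to\frac12\int_0^1dt\,(1-t)^2g(t\varrho)$. This leads to the result
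\begin{equation}
\boxed{\;
\begin{aligned}
K_F(w)&=\frac{wT^2}{\bar w^3}\,\Pi_2''\Big(\frac{T}{\bar w}\Big)+\frac{\beta_0\ab^2}{4}\,\Pi_2^{(0)}(T)\,\Psi_F'(w),\\
\Psi_F(w)&=12\,w^{k_F+1}\int_w^1\frac{dw'}{w'^4}\,(w'-w)^2\,g_F(w').
\end{aligned}\;}
\label{eq:main}
\end{equation}

To see that this is the solution, note that the second term reproduces all terms fixed by Eq.~\eqref{eq:KW}. It has the same $p_0$ for both form factors, and it integrates to zero because $\Psi_F(0)=\Psi_F(1)=0$. For $\Pi_2=T^{-\nu}$, the first term equals $\nu(\nu+1)w\bar w^{\nu-1}T^{-\nu}$, whose integral is $\Pi_2$. Expanding in $\nu-3$ shows that the first term satisfies Eq.~\eqref{eq:WI} for any perturbative $\Pi_2$. It has the form~\eqref{eq:low} because $w\bar w^2=w^2\bar w^2(1+a+b)$. This completes the derivation of Eq.~\eqref{eq:main}.

The series are summed in Appendix~\ref{app:sum}. For equal Borel masses, with $l=\ln(2/\bar w)$,
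\begin{align}
\Lambda&=\ln^2\frac{\bar w}{1+w}+\frac{\pi^2}{6}+2\,\Li\Big(-\frac{\bar w}{1+w}\Big),\nonumber\\
g_{2J}&=-\frac{\Lambda}{w^2}+\frac{4l}{w}-2,\label{eq:gJ}\\
g_A&=-\frac{1+w^2}{2w^2}\,\Lambda+\Big[\frac{2(1+w)}{w}+\frac{4\bar w}{(1+w)^2}\Big]l-\frac{4}{1+w}+(2-4\ln2)\ln w-4\,\Li(w)+4\,\Li\Big(\frac{1+w}2\Big).\label{eq:gA}
\end{align}

\subsection{Trace}

For the two-point function, the analogue of $C$ is $-\frac34\,r/R^3$. By conformal covariance, the response to a local coupling is then
\begin{equation}
I_2(y)=\frac{\ab}{2\pi^2}\,\frac{R^2}{(x-y)^4(z-y)^4}\,\frac{r}{R^5}.
\label{eq:I2}
\end{equation}
Its integral over $y$ is $\ab\ln(\mu^2R)\,r/R^5$ up to a constant, which reproduces the one-loop anomalous dimension. The trace anomaly~\cite{anomaly} is $T^\mu{}_\mu=-\frac18\beta_0\ab\,G^a_{\mu\nu}G^{a\,\mu\nu}$, so the trace correlator equals $-\frac12\beta_0\ab\,I_2(0)$. By Eq.~\eqref{eq:borel}, its double Borel transform is
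\begin{equation}
-\frac{\beta_0\ab^2}{4}\,\Pi_2^{(0)}\Big(\frac{\slashed p}{\tau_2}+\frac{\slashed p'}{\tau_1}\Big)\int_0^1dw\,12w\bar w^2e^{-\chi\varrho}.
\label{eq:trace}
\end{equation}
The nucleon pole contributes $\lambda^2e^{-m^2T}\,\Theta\,(\slashed p+\slashed p')$.

\section{Consistency tests of the $\mathcal O(\alpha_s^2)$ correlators}\label{sec:tests}

The coefficient $C$ can be compared with an independent calculation. Applying Eq.~\eqref{eq:borel} to Eq.~\eqref{eq:C} gives the gluon-condensate kernels
\begin{equation}
K_A=4w^2\,\Pi_2^{G},\qquad K_{2J}=2(3w-1)\,\Pi_2^{G},\qquad \Pi_2^{G}=\frac{3\langle g^2G^2\rangle}{256\pi^4T}.
\end{equation}
Reference~\cite{Ozdem} lists the quark-EMT and gluon-EMT terms separately. We set $\beta=1$ and $\tau_1=\tau_2$ in them and remove the factor $1/Q^2$ of the gluon term by an integration by parts. In units of $\Pi_2^G$, the two terms are $\frac{2}{3w}(5w^3+w^2+w-1)$ and $\frac2{3w}(w^3-w^2-w+1)$ for $A$. For $2J$ they are $\frac2{3w}(8w^2-w-1)$ and $\frac{2}{3w}\bar w^2$. Both sums agree with our kernels.

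The existence of a solution of Eq.~\eqref{eq:WI} is itself a test. The Ward identities hold for every $\tau_1/\tau_2$, while only finitely many constants were free. The amplitudes~\eqref{eq:TJ} and~\eqref{eq:TA} were derived without using these identities, and Eq.~\eqref{eq:telescope} shows that they satisfy them.

A further test checks the sign and the normalization of the $\beta_0$ term. In light-front coordinates, conservation gives
\begin{equation}
\partial_+^2\int x_\perp^2T^{++}=2\int\big(2T^{+-}-T^\mu{}_\mu\big),
\end{equation}
where the integrals run over the null plane and $\int T^{+-}=P^-$. For the slope $\mathcal S=-\partial\Pi_A/\partial Q^2$ at $Q^2=0$, this identity and Eq.~\eqref{eq:trace} imply
\begin{equation}
(\partial_{\tau_1}-\partial_{\tau_2})^2\mathcal S=2\Pi_2'-\frac{\beta_0\ab^2}{4}\Big(\frac1{\tau_1}+\frac1{\tau_2}\Big)\Pi_2^{(0)} .
\end{equation}
The solution that vanishes at $\tau_1=0$ and at $\tau_2=0$ is
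\begin{equation}
\mathcal S=-\tau_1\tau_2\Pi_2'-\frac{\beta_0\ab^2}{4}\,\Pi_2^{(0)}\sum_i\tau_i\ln\frac{\tau_i}{T}.
\end{equation}
At equal Borel masses, agreement with Eq.~\eqref{eq:main} requires $\int_0^\infty d\varrho\,\Psi_A=\int_0^1dw\,g_A=4\ln2$. The order-zero term of $g_A$ contributes $4\ln2-\frac{\pi^2}2-\ln^22-2$. The rest, integrated by parts with Eq.~\eqref{eq:dgA}, contributes $\frac{\pi^2}2+\ln^22+2$. The identity is thus satisfied exactly.

Finally, the two inputs of Eq.~\eqref{eq:kappa} must refer to the same scheme. A mismatch would change the $n_f$ coefficient of $\kappa$, which can be obtained separately. At orders $\alpha_s$ and $n_f\alpha_s^2$, the correction to the logarithm of the coordinate-space two-point function is a sum over quark pairs. It equals $\frac34$ of the sum of the corrections for the scalar and tensor meson currents. Their effective two-loop anomalous dimensions have the $n_f$ coefficients $\frac7{18}$ and $\frac5{54}$~\cite{Xspace}, and the passage to the spectral density adds $\frac{43}{72}$. The total is $\frac{23}{24}$, as in Eq.~\eqref{eq:kappa}.

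\section{Numerical analysis}

For $\tau_1=\tau_2=1/M^2$, the correlators depend on the two invariant masses only through their mean $\sigma$. With the triangle continuum $\sigma\le S_0/2$, the sum rules read
\begin{equation}
\lambda^2e^{-2m^2/M^2}F=\int_0^{S_0/2}d\sigma\,e^{-2\sigma/M^2}\rho_F(\sigma)+\text{condensates}.
\end{equation}
We put $\Delta=\sigma-Q^2\bar w/(4w)$ and invert the Laplace transform in $T$. Equations~\eqref{eq:main} and~\eqref{eq:trace} then give
\begin{align}
\rho_F&=\int_{\Delta>0}dw\,\Big\{w\,(s^2\rho_2)''\big|_{s=\bar w\Delta}+\frac{\beta_0\ab^2}{4}\,\rho_0\,\Delta^2\,\Psi_F'(w)\Big\},\qquad F=A,2J,\label{eq:rhoF}\\
\rho_\Theta&=-2\beta_0\ab^2\rho_0\int_{\Delta>0}dw\,w\bar w^2\Delta^3 .
\end{align}

To measure the corrections, we divide the perturbative $\Pi_F$ by the perturbative $\Pi_2(T)$, with the same threshold $S_0/2$. This ratio equals one at $Q^2=0$ and does not depend on $c_1$ or $c_2$. Its expansion is $\mathcal R^{(0)}[1-\ab\,\delta_1+\ab^2r_F]$, with
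\begin{equation}
\begin{gathered}
r_F=(\kappa-\langle L\rangle_2)\,\delta_1+\Big(\frac12+\frac{\beta_0}8\Big)\delta_2+r_F^\Psi,\\
\delta_1=\Big\langle L+\frac7{12}\Big\rangle_3-\langle L\rangle_2,\qquad
\delta_2=\Big\langle L^2+\frac76L+\frac16\Big\rangle_3-\langle L^2\rangle_2 .
\end{gathered}
\end{equation}
The averages use the LO weights of the two- and three-point functions, and $r_F^\Psi$ comes from the second term of Eq.~\eqref{eq:rhoF}.

We take $M^2=0.8$~GeV$^2$, $S_0=4$~GeV$^2$, $\mu=1$~GeV and $\alpha_s=0.47$, as in Ref.~\cite{Ozdem}, and $n_f=3$. Then $\langle L\rangle_2=-0.12$. The entries of Tables~\ref{tab:psi} and~\ref{tab:ratio} were evaluated by hand, with the trapezoidal rule in $\ln\varrho$ and step $\ln2$. They indicate the size of the corrections and are not precision values.

\begin{table}[htb]
\caption{The functions $\Psi_F$ at equal Borel masses.}\label{tab:psi}
\begin{ruledtabular}
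\begin{tabular}{lcccccc}
$\varrho$ & $4$ & $2$ & $1$ & $1/2$ & $1/4$ & $1/8$\\ \hline
$\Psi_A$ & $0.21$ & $0.19$ & $0.01$ & $-0.12$ & $-0.09$ & $-0.03$\\
$\Psi_{2J}$ & $-0.16$ & $-0.34$ & $-0.43$ & $-0.31$ & $-0.14$ & $-0.04$
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[htb]
\caption{Expansion coefficients of the ratio of the perturbative three- and two-point functions ($Q^2$ in GeV$^2$).}\label{tab:ratio}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$Q^2$ & $\mathcal R^{(0)}$ & $\delta_1$ & $\delta_2$ & $r_A^\Psi$ & $r_{2J}^\Psi$ & $r_A$ & $r_{2J}$\\ \hline
$1$ & $0.34$ & $-0.37$ & $0.19$ & $-0.3$ & $1.8$ & $5.0$ & $7.2$\\
$2$ & $0.18$ & $-0.58$ & $0.43$ & $0.3$ & $3.2$ & $8.9$ & $11.8$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Results}

At $Q^2=1$ and $2$~GeV$^2$, the $\mathcal O(\alpha_s)$ terms raise the ratio by $6\%$ and $9\%$. The $\mathcal O(\alpha_s^2)$ terms raise it by a further $11\%$ and $20\%$ for $A$, and by $16\%$ and $26\%$ for $J$. The $Q^2$ dependence of the perturbative part is therefore not settled at next-to-leading order for $\mu=1$~GeV.

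The same pattern appears in the slopes, which we obtain exactly for $S_0=\infty$:
\begin{equation}
-2M^2\,\frac{\partial\ln\Pi_F}{\partial Q^2}\Big|_{Q^2=0}=3-\ab+\ab^2\Big[\kappa+\frac{\beta_0}4\Big(\psi(3)-\ln\frac{2\mu^2}{M^2}+m_F\Big)\Big].
\end{equation}
Here $\psi$ is the digamma function, $m_A=4\ln2$, and $m_{2J}=4\int_0^1dw\,g_{2J}/w=4-8\ln2$.

The first term of Eq.~\eqref{eq:main} is common to $A$ and $2J$. The perturbative part of $B$ thus vanishes for all $Q^2$ at LO and at $\mathcal O(\alpha_s)$, and it starts with
\begin{equation}
K_B=\frac{\beta_0\ab^2}{4}\,\Pi_2^{(0)}\,\big(\Psi_{2J}'-\Psi_A'\big).
\end{equation}
With the residue $\lambda^2=9.6\times10^{-4}$~GeV$^6$ of Ref.~\cite{Ozdem}, this adds $0.004$ and $0.003$ to $B$ at $Q^2=1$ and $2$~GeV$^2$. The values found there are $0.008\pm0.006$ and $0.011\pm0.006$.

The form factor $D$ follows from Eq.~\eqref{eq:D}. The trace term $\Theta$ is negative and shifts $D$ by less than $0.005$ at $Q^2=1$~GeV$^2$. The NNLO correction to $D$ is therefore governed by that to $A$.

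\subsection{Comparison with other determinations}

Reference~\cite{Ozdem} renormalizes the current in a scheme with $c_1=91/12$. In this scheme, Eq.~\eqref{eq:rhoF} gives $\ab\,(c_1-\langle L\rangle_2-\delta_1)$ for the ratio of the $\mathcal O(\alpha_s)$ and LO correlators. This is $1.21$ at $Q^2=1$~GeV$^2$ and $1.24$ at $Q^2=2$~GeV$^2$. The sums of the numerical quark and gluon terms in that work are $1.214$ and $1.248$ for $A$, and $1.205$ and $1.241$ for $J$.

Our estimator of $D$ is exact for the nucleon pole, but it weights excited states differently from that of Ref.~\cite{Ozdem}. Inserting the values of $A$ and $B$ found there into Eq.~\eqref{eq:D}, with $\Theta=0$, gives $-0.48$ and $-0.16$ at the two values of $Q^2$. The results of that work are $-0.42\pm0.20$ and $-0.12\pm0.08$.

\section{Limitations}

We have not computed the constant $c_2$ in Eq.~\eqref{eq:rho2}. It multiplies the perturbative two- and three-point functions alike and can be absorbed into the normalization of the current. This moves it into the $\mathcal O(\alpha_s^2)$ corrections to the condensate coefficients, which we use only at LO. Since the condensates are important in the working region, the percentages above refer to the perturbative part and not to the full form factors. We have not repeated the error analysis of Ref.~\cite{Ozdem}.

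The result concerns the total EMT. The separate quark and gluon parts at NNLO are not fixed by the Ward identities used here.

We have also restricted the current to $\beta=1$. The other chiral component enters the perturbative term with the relative weight $2(1-\beta)^2/[3(1+\beta)^2]$. This is below $5\times10^{-4}$ in the range $|\beta-1|\le0.05$ of Ref.~\cite{Ozdem}.

\section{Conclusions}

We have extended the perturbative three-point sum rules for the total GFFs of the nucleon from $\mathcal O(\alpha_s)$ to $\mathcal O(\alpha_s^2)$, in analytic form. The correlators are determined by the two-point function, the functions~\eqref{eq:gJ} and~\eqref{eq:gA}, and the trace term~\eqref{eq:trace}. The new order changes the $Q^2$ dependence of the perturbative part more than the previous one does, and it produces the first perturbative contribution to $B$. Radiative corrections to the gluon-condensate term are the next ingredient needed for the full sum rules.

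\appendix

\section{Gluon-condensate coefficient}\label{app:C}

In our Euclidean conventions $T_{nn}=G^a_{n\rho}G^a_{n\rho}+\frac12\bar\psi\,\bar n\overleftrightarrow D_n\psi$. A constant background in the Fock--Schwinger gauge is described by $D=\partial+e(fx+x\tilde f)$, with imaginary quaternions $f$ and $\tilde f$. We average with $\langle f_Af_B\rangle=\langle\tilde f_A\tilde f_B\rangle=\delta_{AB}$ and $\langle f_A\tilde f_B\rangle=0$. In units of $C_F$, the colour factors are $e_i^2=1$ and $e_ie_j=-\frac12$ for different lines, and $\sum_ie_i=0$.

A distant insertion of $\frac14G^a_{\mu\nu}G^a_{\mu\nu}(y)$ produces $\langle G_{\mu\nu}G_{\rho\sigma}\rangle=(\delta_{\mu\rho}\delta_{\nu\sigma}-\delta_{\mu\sigma}\delta_{\nu\rho})/(\pi^4y^8)$ for each colour. In the above units this is a factor $-g^2C_F/(8\pi^4y^8)$, which gives Eq.~\eqref{eq:IC}.

The contribution of $\tilde f$ is the mirror image of that of $f$, so we keep only $f$. Let $\vartheta=x\cdot fz$, $\nu_x=n\cdot fx$ and $\nu_z=n\cdot fz$. The quark propagator is~\cite{NSVZ}
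\begin{equation}
2\pi^2S=e^{-e\vartheta}(s_0+es_1),\qquad s_0=\frac{r}{R^2},\qquad s_1=-\frac{fr}{2R}.
\end{equation}
The second-order term outside the phase cancels between $f$ and $\tilde f$. The common phase $e^{-e\vartheta}$ cancels between the three lines and is removed from each.

With $P_x=1-\frac e2Xf$ and $P_z=1-\frac e2Zf$, a line carrying the quark EMT gives
\begin{equation}
\frac{e^{e\vartheta}}{X^2Z^2}\Big\{\Big(e\nu_z-\frac{4z_n}{Z}\Big)P_xN+\frac{x_n}{X}(4-eXf)\,x\bar nP_zz+e(\nu_x+\nu_z)\,P_x\,x\bar nP_zz\Big\}.
\label{eq:tq}
\end{equation}
Here we used $Z\,\bar nfn=2z_n\bar nfz-2\nu_z\bar nz$.

In the gluon EMT, one field strength is the background. The other is contracted with a quark line, on which it acts as the additional potential $xh/X^2$, with $h=4\bar nfn$ in the normalization of $\mathcal G$. The two fields have the same duality, and the propagator is then rational, as for instantons~\cite{BCCL}. After removal of the phase $\exp\{-e[\vartheta+x\cdot(zh)/(XZ)]\}$, its part linear in $h$ is
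\begin{equation}
\frac{e\,h_xr}{2RXZ}+\frac{e^2}{4XZ}\big(h_xfz-fh_xx\big),\qquad h_x=xhx^{-1}.
\label{eq:tg}
\end{equation}
This expression solves the Dirac equation. It is the only solution that vanishes at infinity and is less singular than $|x|^{-3}$ at the origin.

We write the sum of Eqs.~\eqref{eq:tq} and~\eqref{eq:tg} as $t_0+et_1+e^2t_2$. Then $t_0=4\Omega N/(X^3Z^3)$ and
\begin{equation}
X^2Z^2t_1=\Big(\frac{2z_nX}{Z}-x_n\Big)fN-\Big(\frac{2x_nZ}{X}+\frac{4\Omega}{R}\Big)x\bar nfz+\Big[\Big(1+\frac{4Z}R\Big)\nu_x+\Big(2-\frac{4X}{R}\Big)\nu_z+\frac{4\Omega\vartheta}{XZ}\Big]N .
\end{equation}
The total EMT is symmetric in the three lines. We may therefore couple two of them to spin zero, which turns them into a scalar product of quaternions. This gives $\mathcal G_0=t_0/R^3+2s_0\,(t_0\cdot s_0)$, which is Eq.~\eqref{eq:G0}, and
\begin{equation}
C=\frac{\langle t_2\rangle}{R^3}-\frac{t_0}{2}\langle s_1\cdot s_1\rangle+s_0\langle2\,t_2\cdot s_0-t_1\cdot s_1\rangle-\big\langle s_1(t_1\cdot s_0+t_0\cdot s_1)\big\rangle .
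\label{eq:assemble}
\end{equation}

The averages follow from $\langle fxf\rangle=-x-2\bar x$, $\langle f\,(x\cdot fz)\rangle=x\bar z-x\cdot z$ and $x\bar zx=2(x\cdot z)x-Xz$, valid for arbitrary vectors. Including $\tilde f$, we find $\langle s_1\cdot s_1\rangle=3/(2R)$ and
\begin{align}
X^2Z^2\langle t_2\rangle&=x_n\Big[5Z+2x\cdot z-\frac{4(x\cdot z)^2}{X}\Big]N+2x_n(3z_nX-x_nZ)\,z+x_nXZ\,n+\text{mirror},\nonumber\\
X^2Z^2\langle t_1\cdot s_1\rangle&=-\frac{\Omega^2}{XZ}-\frac{4x_n^2Z^2}{RX}+\text{mirror},\nonumber\\
-2R^3X^2Z^2\big\langle s_1(t_1\cdot s_0+t_0\cdot s_1)\big\rangle&=x_n\Big[R-8Z+\frac{2Z^2+2RZ-4R^2}{X}\Big]N+x_n\big[6RZ-Z^2-5XZ\big]n\nonumber\\
&\quad+\Big[\frac{4R\,\Omega^2}{XZ}-6x_nz_nX+10x_n^2Z-\frac{4x_n^2Z^2}{X}\Big]z+\text{mirror}.
\end{align}
Inserting these into Eq.~\eqref{eq:assemble}, with $2x\cdot z=X+Z-R$ and $N\cdot r=-\Omega$, gives Eq.~\eqref{eq:C}. The two-point coefficient is $-\frac12s_0\langle s_1\cdot s_1\rangle=-\frac34r/R^3$.

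\section{Double Borel transformation}\label{app:mellin}

\subsection{Representation}

Schwinger parameters make the Fourier integrals Gaussian, and the Borel transformation fixes two of the three parameters. This gives
\begin{equation}
X^{-i}Z^{-j}R^{-k}\ \to\ \frac{4\pi^4}{T}\int_0^1\frac{dw}{w}\,e^{-\chi\varrho}\,\frac{(w/4\tau_2)^{i-1}(w/4\tau_1)^{j-1}(\bar w/4T)^{k-1}}{\Gamma(i)\Gamma(j)\Gamma(k)} .
\label{eq:borel}
\end{equation}
In numerators, $x\to2i(\tau_2p'+\tau_3q)$ and $z\to-2i(\tau_1p-\tau_3q)$, with $\tau_3=\varrho\tau_1\tau_2/T$. Contractions between two vectors drop out of both projections. The correlator $\Pi_A$ is obtained from $n\cdot\mathcal G$. The correlator $\Pi_{2J}$ is obtained from the coefficient of $N$, whose antisymmetric part supplies the factor $\tau_1\tau_2/w$.

We introduce $\zeta_1=\Omega/(x_nR)$, $\zeta_2=-\Omega/(z_nR)$, $\zeta=\zeta_1+\zeta_2$ and $\xi=1-\bar\xi=-z_nX/\Omega$. In units $\hat R=\hat V=1$,
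\begin{equation}
\hat x_n=\bar\xi,\qquad \hat z_n=-\xi,\qquad \hat X=\zeta_1\bar\xi,\qquad \hat Z=\zeta_2\xi .
\end{equation}
The two projections act on the structures as
\begin{equation}
J:\ (\hat n,\hat x,\hat z,\hat N)\to(1,0,0,0),\qquad A:\ (\hat n,\hat x,\hat z,\hat N)\to(2,\zeta_1,-\zeta_2,0).
\label{eq:proj}
\end{equation}
Applied to a projection of $\hat R^3\hat{\mathcal G}$, Eq.~\eqref{eq:borel} amounts to two steps. The first is the integral along the null line,
\begin{equation}
\bar\xi^{\,i}\xi^j\ \to\ \int\frac{d\xi}{2\pi i}\,\bar\xi^{\,i-3}\xi^{j-3}=\frac{\Gamma(5-i-j)}{\Gamma(3-i)\Gamma(3-j)} .
\label{eq:step1}
\end{equation}
The second gives the kernel,
\begin{equation}
\zeta_1^{-u}\zeta_2^{-v}\ \to\ K_F=\frac{6}{k_F}\,\Pi_2^{(0)}\,\frac{w^{k_F}\bar w^2\,a^{-u}b^{-v}}{\Gamma(4+\Sigma)\Gamma(3-\Sigma)} .
\label{eq:step2}
\end{equation}
For $\mathcal G_0$ both kernels equal $12w\bar w^2\Pi_2^{(0)}$. Elementary terms give kernels of the form~\eqref{eq:low}.

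\subsection{The integral $W$}

From here on we omit the hats. The inverted form of Eq.~\eqref{eq:C} is
\begin{align}
R^3\hat C={}&-\frac{R^2}{X^2Z^2}\Big(3Vn+\frac{V^2r}{R}\Big)+\frac{3R(x_n-2z_n)}{2X^2Z}\,n+\frac{2r}{R}\Big[\frac{3x_n^2}{XZ}-\frac{x_n(x_n+2z_n)}{Z^2}\Big]\nonumber\\
&+\Big[\frac{3x_n(x_n+z_n)}{X^2Z}-\frac{2x_n^2}{XZ^2}\Big]x+\Big[\frac{3RV}{2X^2Z^2}-\frac{3x_n-z_n}{2X^2Z}\Big]N+\text{mirror}.
\label{eq:Chat}
\end{align}
We replace $-\ln y^2$ by $\Gamma(\epsilon)(y^2)^{-\epsilon}$ and suppress $\epsilon$ below. A term $\mathsf P/(X^iZ^j)$ with $i,j\in\{1,2\}$ contributes
\begin{equation}
\int d^3\alpha\,\delta\Big(1-\sum_l\alpha_l\Big)\,\frac{\alpha_1^{i-1}\alpha_2^{j-1}}{\alpha_0}\sum_{m=0,1}\frac{\Gamma(k)}{\mathcal F^{\,k}}\Big(\frac{\Box}{4}\Big)^m\mathsf P,\qquad k=i+j-2-m .
\end{equation}
Here $\mathcal F=\alpha_0\alpha_1X+\alpha_0\alpha_2Z+\alpha_1\alpha_2R$, and $\Box$ acts on a common translation of $x$ and $z$. The numerator is evaluated at $x\to\alpha_0x+\alpha_2r$ and $z\to\alpha_0z-\alpha_1r$. Under the projections~\eqref{eq:proj}, the shifted $N$ becomes $\mathcal F$ for $J$ and $-2\alpha_1\alpha_2(\zeta-1)$ for $A$. Also, $\Box N=-4n$.

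We insert the Mellin--Barnes representation of $\mathcal F^{-k}$, integrate over the $\alpha_l$ and apply Eq.~\eqref{eq:step1}. A monomial $\alpha_0^{n_0-1}\alpha_1^{n_1-1}\alpha_2^{n_2-1}\bar\xi^{\,i}\xi^j\,\Gamma(k)\mathcal F^{-k}$ then gives
\begin{equation}
\begin{gathered}
\int\frac{du\,dv}{(2\pi i)^2}\,\Gamma(u)\Gamma(v)\Gamma(-\Sigma)^2\,\Gamma(\Sigma+3)\,\mathcal Q\,\zeta_1^{-u}\zeta_2^{-v},\\
\mathcal Q=\frac{(-\Sigma)_k(-\Sigma)_{n_0}(v)_{n_1-k}(u)_{n_2-k}}{\Gamma(n_0+n_1+n_2-2k)}\,\frac{(\Sigma+3)_{2-i-j}}{(u)_{3-i}(v)_{3-j}} .
\end{gathered}
\end{equation}
The regulator matters only at $u=v=0$, where the contour is pinched. This point contributes a polynomial in logarithms, which we leave undetermined.

Table~\ref{tab:Q} lists the contributions. The terms of Eq.~\eqref{eq:Chat} not listed there are accounted for as follows. The first term has $n_0+n_1+n_2=2k$ and gives only logarithms. The term with the single denominator $Z^2$ gives only $\zeta$ times logarithms, in the $A$ projection. In the $J$ projection, the $m=0$ and $m=1$ parts of $N/(X^2Z^2)$ cancel, and the $m=0$ parts of the other $N$ terms are constant.

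\begin{table}[htb]
\caption{Mellin amplitudes, including mirror images, with $d=u-v$ and $\psi_u=\phi_u/u$. The first two rows give the $J$ projection. The $A$ projection is twice their sum plus the remaining rows. Each row with the factor $\zeta_1$ has a partner with $\zeta_2$ and $u\leftrightarrow v$.}\label{tab:Q}
\renewcommand{\arraystretch}{1.4}
\begin{ruledtabular}
\begin{tabular}{lccl}
Term of Eq.~\eqref{eq:Chat} & $m$ & Factor & $\mathcal Q$\\ \hline
$n/(X^2Z)$ & 0 & $1$ & $-6\Sigma(\Sigma+3)[u(u+2)+v(v+2)]\psi_u\psi_v$\\
$x$ and $N$ terms of degree $3$ in $X,Z$ & 1 & $1$ & $-3(\Sigma+3)\,d^2\phi_u\phi_v$\\ \hline
$N/(X^2Z^2)$ & 1 & $1$ & $6\Sigma(\Sigma+3)(\Sigma+4)\phi_u\phi_v$\\
all $N$ terms & 0 & $\zeta-1$ & $\frac16\Sigma(\Sigma+3)[(26-41\Sigma)(\Sigma+4)+4d^2]\phi_u\phi_v$\\
$r/(XZ)$ & 0 & $\zeta$ & $12(\phi_u+\phi_v)$\\
$x/(X^2Z)$ & 0 & $\zeta$ & $-3\Sigma[2d^2+(\Sigma+1)(\Sigma+4)]\phi_u\phi_v$\\
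$x/(X^2Z)$ & 0 & $\zeta_1$ & $\frac52\Sigma^2[3(u+2)(d-1)+2(v+1)(v+2)]\psi_u\phi_v$\\
$x/(XZ^2)$ & 0 & $\zeta$ & $\frac43\Sigma[(3u+2\Sigma+9)\psi_v+(3v+2\Sigma+9)\psi_u]$\\
$x/(XZ^2)$ & 0 & $\zeta_1$ & $-\frac{20}3\Sigma^2\psi_v$
\end{tabular}
\end{ruledtabular}
\end{table}

Multiplication by $\zeta_1$ replaces $\mathcal Q$ by $u(\Sigma+3)\mathcal Q(u+1,v)/(\Sigma+1)^2$, and similarly for $\zeta_2$. The rows then add up to $(\Sigma+3)\mathcal T_F$, with $\mathcal T_F$ given in Eqs.~\eqref{eq:TJ} and~\eqref{eq:TA}. Applying Eq.~\eqref{eq:step2} and closing the contours to the left gives Eq.~\eqref{eq:KW}.

The undetermined terms have order zero, or order one if they carry a factor $\zeta_{1,2}$. By Eq.~\eqref{eq:proj}, the $A$ projection minus twice the $J$ projection always carries such a factor. The terms of order zero in the two kernels therefore coincide, which proves Eq.~\eqref{eq:low}.

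\section{Summation of the series}\label{app:sum}

We have $\mathcal M[-\Sigma]=1/(1+a+b)$. A factor $1/(u+k)$ acts as $a^k\int_a^\infty da'\,a'^{-k-1}$, and a factor $u$ acts as $-a\partial_a$. Let $l_a=\ln[(1+\varrho)/a]$, $l_b=\ln[(1+\varrho)/b]$ and
\begin{equation}
\Lambda=\int_a^\infty\frac{da'}{a'}\int_b^\infty\frac{db'}{b'}\,\frac1{1+a'+b'}
=\ln\tilde a\,\ln\tilde b+\frac{\pi^2}6-\Li(\tilde a)-\Li(\tilde b)+\Li(\tilde a\tilde b),
\end{equation}
where $\tilde a=a/(1+a)$ and $\tilde b=b/(1+b)$. Then
\begin{align}
g_{2J}&=\int_a^\infty\frac{da'}{a'}\int_b^\infty\frac{db'}{b'}\,\frac{1-2(1-a/a')(1-b/b')}{1+a'+b'}\nonumber\\
&=-(1+2a)(1+2b)\Lambda+2(1+2a)l_a+2(1+2b)l_b-2 .
\end{align}
Its term of order zero is $-\ln a\ln b-2\ln(ab)-2-\pi^2/6$.

For $g_A$ we need three sums over the terms of order $\ge1$, denoted by $\mathcal M'$. With $c=1+b$,
\begin{align}
\mathcal M'[\phi_u]&=-\frac12\ln(1+\varrho)+\frac{a}{2c}-\frac{a(a+2c)}{2c^2}\,l_a,\nonumber\\
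\mathcal M'\Big[\frac{u\phi_u}{v}\Big]&=a(1+a)\Lambda-\frac{a^2}{c}\,l_a-a\,l_b,\nonumber\\
\mathcal M'\Big[\frac1{(u+1)(v+1)}\Big]&=ab\Lambda-\ln(1+\varrho)-a\,l_a-b\,l_b .
\end{align}
At fixed $\tau_1/\tau_2$, the definition of $g_A$ gives $\varrho\,\partial_\varrho g_A=\mathcal M'[\mathcal V_A]-\ln(ab)-4$. Hence
\begin{equation}
\varrho\,\partial_\varrho g_A=-\varrho(1+\varrho)\Lambda-4+\Big\{(1+\varrho)\Big[\frac{1+\varrho}{c}+\frac{a(3+b)}{c^3}\Big]l_a-\frac{3a}{c}+\frac{b(c+2a)}{c^2}+(a\leftrightarrow b)\Big\},
\label{eq:dgA}
\end{equation}
with $g_A-g_{2J}\to0$ as $\varrho\to0$. For $a=b=\bar w/(2w)$ we have $d\Lambda/dw=4l/(1-w^2)$. Integrating Eq.~\eqref{eq:dgA} by parts with this relation gives Eq.~\eqref{eq:gA}.

\end{document}
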